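# Full Surplus Extraction by Prescreening in Auctions with Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who holds noisy predictions of bidders' values can use them to decide who may bid. Sun et al. (2025) study the rule that admits the highest predictions, and leave open the joint design of admission, disclosure and auction format. We show that a different admission rule lets a standard all-pay auction collect essentially the entire surplus. In large markets with a light-tailed prior, the auction's unique symmetric equilibrium gives up only a vanishing fraction of the information rent of the second-price auction. This holds for a predictor that is correct with any positive probability, and for additive noise of any size when values are unbounded. Prescreening is then worth a constant-factor increase in the number of bidders. No admission or disclosure policy achieves this in first-price or second-price auctions. With bounded values and a smooth predictor, no mechanism with payments in the range of values achieves it. Finally, if the seller may add cash to the prize, then for any number of bidders with bounded values and any additive noise, net revenue can be made arbitrarily close to the first best.

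> *"No amount of bargaining power is as valuable to the seller as attracting one extra bona fide bidder."* — *Auctions Versus Negotiations* (Bulow and Klemperer, 1996)

## 1 Introduction

Contest organizers and auction platforms usually know something about their participants, from résumés, past bids or a trained model. They often cannot use this knowledge to quote personal prices or to favor one bid over another. They can, however, decide who gets in.

Sun et al. (2025) model this practice. Their seller observes a noisy signal of each bidder's independent private value and admits the $n$ highest signals. They find that this never helps in second-price auctions and typically does not help in first-price auctions. It can help in all-pay auctions, because admission makes values correlated. Their theorems on this gain require a perfect predictor and assume that a monotone equilibrium exists. For noisy predictors their evidence is numerical. They ask for a theory that treats admission, disclosure and format together.

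In this paper, we ask how much revenue prescreening can generate when the rule itself is designed. Our yardstick is the gap between the first-best surplus and second-price revenue, which equals the bidders' information rent. For the priors we consider, attracting an extra bidder closes only a vanishing part of this gap in a large market.

We find that prescreening can close all of it (Theorem 1). The seller admits nearly everyone, announces who is admitted, and runs an ordinary all-pay auction. The rule does not select for quality: each admitted bidder's value still follows the prior. Instead, it secretly randomizes how crowded the top of the market is, so that a bidder with a slightly higher value expects slightly tougher rivals. This pessimism cancels her information rent.

What the rule needs is a property of the predictor that we call *sensitivity*. Sensitivity is infinite for the hallucinatory predictor of Sun et al. (2025) at any accuracy. It is also infinite for normal values observed with normal noise of any variance. In these cases the rule is asymptotically optimal among all mechanisms, and it is worth as much as multiplying the number of bidders by $2$ (positive density on $[0,1]$) or by $e$ (exponential, normal or lognormal tails).

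We then show that each ingredient matters. A constant share of the gap remains in first-price and second-price auctions under every admission and disclosure policy (Proposition 2). The same is true for the top-$n$ rule and for ex post individually rational mechanisms when the predictor sometimes hallucinates, and for all mechanisms with payments in the range of values when values are bounded and the predictor is smooth (Theorem 2). Finally, a cash bonus can substitute for a large market, which gives approximate full extraction for every number of bidders (Theorem 3).

**Related Works.** The closest paper is Sun et al. (2025), whose model we adopt. Sun et al. (2024) and Liu et al. (2025) study top-$n$ shortlists under exact rankings. Liu et al. (2026) show that if the cutoff is disclosed, total effort does not depend on the shortlist size. We design the rule itself and allow noise.

Our equilibrium analysis builds on Krishna and Morgan (1997), who give the bidding formula and monotonicity condition that we use, and show that affiliation favors the all-pay auction over the first-price auction. Chi et al. (2019) find full rent dissipation, in non-monotone equilibria, with binary affiliated signals. In both papers the correlation is exogenous.

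That correlation permits full extraction is due to Crémer and McLean (1988), Riordan and Sappington (1988) and McAfee and Reny (1992). Their mechanisms use side bets, and limited liability can defeat them (Robert, 1991). In Theorem 1, a bidder pays only her own bid, which is below her value. Secret randomization by the designer appears in Krähmer (2020), and the idea that being invited is informative appears in Lauermann and Wolinsky (2017). Lobel et al. (2025) derive optimal auctions when hallucination-prone signals are public. Our first-price bound adapts an argument of Bergemann et al. (2017).

**Organization.** Section 2 sets up the model and Section 3 describes the beliefs that admission can induce. Section 4 treats second-price and first-price auctions, and Section 5 proves the main result for all-pay auctions. Section 6 compares mechanisms, Section 7 gives extensions, and Section 8 concludes. Auxiliary results are in Appendix A and all proofs are in Appendix B.

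## 2 Model Setup

A risk-neutral seller has one item and faces $m\ge2$ risk-neutral bidders. The value–signal pairs $(V_i,S_i)$ are i.i.d. Values follow a prior $F$ on $[0,\bar v]$, where $\bar v\le\infty$, with a positive continuous density $f$ on $(0,\bar v)$. The *predictor* is the family of laws $P_v$ of $S_i$ given $V_i=v$. Bidder $i$ observes $V_i$, and only the seller observes the signals.

The seller commits to a *policy*, a randomized map from signals to an admitted set and private messages. If nobody is admitted, the sale is canceled. An *admission rule* is a policy that treats bidders symmetrically, announces the admitted set, and discloses nothing else. Equilibrium means Bayes–Nash equilibrium, possibly mixed. SSM abbreviates symmetric and strictly monotone.

Let $V_{(1)}\ge V_{(2)}$ be the two highest of the $m$ values. Define
$$\Delta_m=\mathbb E[V_{(1)}-V_{(2)}],\qquad L=\mathbb E[V_{(1)}]-\text{expected revenue}.$$
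The *loss* $L$ is the sum of the bidders' expected utilities and the expected welfare shortfall. It is nonnegative in every mechanism with voluntary participation. It equals $\Delta_m$ in all three standard auctions without prescreening.

Write $Q(r)=F^{-1}(1-r)$, $\mu(r)=r/f(Q(r))$ and $\mu_m=\mu(1/m)$. The following assumption is in force except in Section 7.1.

**Assumption 1 (Light Tail).** There is $\alpha\ge0$ such that $\mu(tr)/\mu(r)\to t^\alpha$ as $r\downarrow0$, for every $t>0$.

This is a standard extreme-value condition. It holds with $\alpha=1$ for every density on $[0,1]$ that is continuous and positive at $1$. It holds with $\alpha=0$ for exponential, truncated normal and lognormal priors.

A *test* is a function $\varphi$ from signals to $[0,1]$ whose *power* $\pi(v)=\int\varphi\,dP_v$ is nondecreasing and continuously differentiable.

**Assumption 2 (Informativeness).** There are $c>0$ and a test $\psi$ with power $\chi$ such that $v\chi'(v)\le1$ for all $v$, and $\mathbb E[\chi(V)\mid F(V)\ge1/2]-\mathbb E[\chi(V)]\ge c$.

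**Definition 1 (Sensitivity).** The *sensitivity* of the predictor is the supremum of the numbers $I$ for which there are tests $\varphi_m$, with powers $\pi_m$, such that

- $v\pi_m'(v)\le I$ for all $v$, and
- $v\pi_m'(v)\to I$ along $v=Q(t/m)$ as $m\to\infty$, for every $t>0$.

Sensitivity measures how strongly the chance of passing a test can respond to a one percent increase in value near the top of the market. Scaling the tests down shows that every smaller positive $I$ is attained.

**Example 1.** An *additive predictor* returns $S=V+Z$ with probability $\gamma>0$, and otherwise a draw from a fixed distribution. The noise $Z$ is independent of $V$, with $\mathbb E|Z|<\infty$. Let $D$ be the essential supremum of the density of $Z$, with $D=\infty$ if $Z$ has no bounded density. The *hallucinatory predictor* of Sun et al. (2025) is, after relabeling signals, the case where $Z=0$ and the fixed distribution is $F$.

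**Proposition 1 (Additive Predictors).** *Every additive predictor satisfies Assumption 2 and has sensitivity at least $\gamma\bar vD$. If $Z=\varsigma Z_0$, then $c$ can be kept fixed for all small $\varsigma$.*

## 3 Beliefs and An Equivalent Game

We first describe a family of admission rules. Fix $\delta\in(0,1/4]$, probabilities $p_0,\dots,p_N$, and functions $\omega_j$ of the signal with $|\omega_j-1|\le\delta$ and $\mathbb E[\omega_j(S)]=1$. Let $n=\lfloor(1-\delta)m\rfloor$. The seller proceeds as follows.

1. She secretly draws a state $j$ with probability $p_j$.
2. She marks each bidder $i$ independently with probability $\omega_j(S_i)/(1+\delta)$.
3. She admits $n$ marked bidders uniformly at random. If fewer than $n$ are marked, she cancels the sale.

**Lemma 1 (Equivalent Game).** *The sale is canceled with probability at most $e^{-\delta^4m/2}$, and the admitted set is independent of the state. Given the state $j$ and a nonempty admitted set, the admitted values are i.i.d. with density $\ell_j(v)=\int\omega_j\,dP_v$ relative to $F$.*

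The announcement therefore reveals nothing about the state. If $\sum_jp_j\ell_j\equiv1$, each admitted value has law $F$, and an admitted bidder with value $v$ assigns probability $p_j\ell_j(v)$ to state $j$.

## 4 Second-price and First-price Auctions

In winner-pay auctions, no manipulation of beliefs can remove the rent.

**Proposition 2 (Revenue Loss).** *Fix any predictor, any policy, and any equilibrium in which nobody bids above her value.*

1. *In the second-price auction, $L\ge\Delta_m$.*
2. *In the first-price auction, $L\ge m\,\mathbb E\big[\max_{y\le V}(V-y)F(y)^{m-1}\big]$. For large $m$, this is at least $c_\alpha\Delta_m$, where $c_\alpha>0$ depends only on $\alpha$.*

Shading a bid is riskless in a first-price auction. In an all-pay auction it is not, which gives the seller room to act.

## 5 All-pay Auctions

### 5.1 Equilibrium Analysis

Let a bidder with value $v$ value the prize at $M+v$, where $M=0$ except in Section 7.1. Let $H(y\mid v)$ be her probability that all admitted rivals have values below $y$.

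In all our applications, $H$ is a finite sum of products of a locally Lipschitz function of $v$ and an absolutely continuous function of $y$. Moreover, $h=\partial_yH$ is positive and $M\cdot H(0\mid v)=0$. Define
$$X(v,y)=\frac{\partial}{\partial v}\big[(M+v)H(y\mid v)\big].$$
The next lemma is essentially known (Krishna and Morgan, 1997; Sun et al., 2025, Proposition 5).

**Lemma 2 (Equilibrium Strategy).** *Suppose that for almost every $v$, we have $X(v,y)\le X(v,v)$ for $y<v$ and $X(v,y)\ge X(v,v)$ for $y>v$. Then*
$$\sigma(v)=\int_0^v(M+u)h(u\mid u)\,du$$
*is an SSM equilibrium, with interim utility $U(v)=\int_0^vX(u,u)\,du$. Any symmetric equilibrium with atomless bids, in which higher values bid weakly more, equals $\sigma$ almost everywhere.*

### 5.2 Optimal Prescreening

**Theorem 1 (Full Surplus Extraction).** *Let Assumptions 1 and 2 hold. For every $\varepsilon>0$ there is a finite $I_0=I_0(\varepsilon,\alpha,c)$ with the following property. If the sensitivity exceeds $I_0$, then for all large $m$ there is an admission rule as in Section 3, with $n\ge(1-\varepsilon)m$, such that:*

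1. *the all-pay auction has a unique symmetric equilibrium, and it is SSM;*
2. *in this equilibrium, $L\le\varepsilon\Delta_m$.*

*In particular, if the sensitivity is infinite, there are admission rules with $n/m\to1$ and $L/\Delta_m\to0$.*

By Proposition 1, the last conclusion holds for the hallucinatory predictor with any $\gamma>0$, and for every additive predictor when $\bar v=\infty$. For bounded values and normal noise with a small fixed variance, the theorem gives $L\le\varepsilon\Delta_m$ in all large markets. This is so even though the predictor then cannot tell the leading bidders apart.

To see the idea, index a leading bidder by $t=n(1-F(v))$. Without prescreening, her marginal rent $X(v,v)$ is her winning probability, about $e^{-t}$. We use the test $\psi$ to create rare states in which the top of the market is $a_j$ times as crowded, so that she wins with probability about $e^{-a_jt}$. We use the sensitive test $\varphi_m$ to make her belief about the state vary with her value.

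Her marginal rent then becomes $\sum_jw_je^{-a_jt}$, where the seller can choose any *signed* weights summing to one. Bidding stays monotone if this function decreases in $t$. Polynomial approximation yields a decreasing combination that is concentrated near $t=0$, so almost no rent accumulates. High sensitivity makes the rare states rare enough to do little else.

## 6 Revenue Ranking

Let $k^*=(1+\alpha)^{1/\alpha}$, with $k^*=e$ when $\alpha=0$. Call $F$ regular if $v-(1-F(v))/f(v)$ is nondecreasing.

**Corollary 1 (Predictions vs. Negotiations).** *Let Assumption 2 hold with infinite sensitivity, and let $1\le k<k^*$. For large $m$, the prescreened all-pay auction with $m$ potential bidders earns more than the second-price auction with $\lfloor km\rfloor$ bidders. If $F$ is regular, it also earns more than the optimal prediction-free auction with $\lfloor km\rfloor-1$ bidders. For $k>k^*$ and large $m$, no mechanism with $m$ bidders matches that second-price auction.*

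**Remark 1.** Theorem 5(ii) of Sun et al. (2025) compares prescreening with one extra bidder, assuming a perfect predictor and an SSM equilibrium among the top two. By their Proposition 5(ii), this requires $v/J_m(v)$ to be nondecreasing, where $J_m(v)$ is the probability that value $v$ is among the top two. Since $J_m(1)=1$ and $J_m(1/2)\to0$, that hypothesis fails for any fixed prior once $m$ is large. Corollary 1 needs no such hypothesis.

We next ask whether simpler instruments or weaker predictors would do. A *mechanism* is any game in which messages, allocation and payments may depend on the signals, and each bidder can secure zero. It is *ex post individually rational* if, whatever the signals, following the equilibrium strategy of type $v$ never gives type $v$ a negative payoff. One example is Myerson's (1981) auction computed from the seller's posteriors.

For $\bar v<\infty$, call the predictor *smooth* if $v\mapsto P_v$ is continuously differentiable in total variation up to $\bar v$ near that point, and its derivative $\dot P$ at $\bar v$ is absolutely continuous with respect to $P_{\bar v}$. An additive predictor is smooth if $Z$ has an absolutely continuous density with an integrable derivative.

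**Theorem 2 (Limits of Surplus Extraction).** *In each case below, there is $c'>0$ such that $L\ge c'\Delta_m$ in every equilibrium, for all large $m$.*

1. *$\bar v<\infty$, the predictor is hallucinatory with $\gamma<1$, and the seller runs an all-pay auction among the $n$ highest signals, for any $n$.*
2. *The predictor is additive with $\gamma<1$, and the mechanism is ex post individually rational.*
3. *$\bar v<\infty$, the predictor is smooth, and every payment lies in $[0,\bar v]$.*

Case 3 includes the all-pay auction under every admission and disclosure policy, because bids above $\bar v$ are strictly dominated. Theorems 1 and 2 together give a dichotomy.

**Corollary 2 (When Prescreening Closes the Gap).** *Consider an additive predictor whose noise has either no bounded density or an absolutely continuous density with an integrable derivative. The following are equivalent:*

1. *$\bar vD=\infty$;*
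2. *all-pay auctions with admission rules can achieve $L/\Delta_m\to0$;*
3. *some mechanisms with payments in $[0,\bar v]$ achieve $L/\Delta_m\to0$.*

## 7 Extensions

### 7.1 Joint Design for Any Number of Bidders

Sensitivity is measured against percentage changes in value, so the seller can raise it by enlarging the prize. Suppose the winner also receives $M$ in cash, and measure revenue net of this payment. Without prescreening, the bonus leaves net revenue unchanged. The finite-$m$ bounds of Proposition 2 also remain valid.

**Theorem 3 (Full Extraction in Small Markets).** *Fix $m\ge2$, a prior with $\bar v<\infty$, an additive predictor, and $\varepsilon>0$. For every large $M$, there is an admission rule that admits everyone with probability at least $1-\varepsilon$ and otherwise cancels the sale, such that the all-pay auction has a unique symmetric equilibrium. This equilibrium is SSM and has $L\le\varepsilon$.*

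Thus the joint design problem has value $\mathbb E[V_{(1)}]$, and all-pay auctions approach it. As in Crémer and McLean (1988), the stakes may be large.

For example, take two uniform bidders and normal noise of any variance. Under every policy, the second-price auction earns at most $1/3$ and the first-price auction at most $1/2$. The optimal prediction-free auction earns $5/12$. The all-pay auction approaches $2/3$.

### 7.2 Rate of Convergence

For the hallucinatory predictor, concealing the admitted set allows a two-state policy with an explicit rate.

**Proposition 3 (Convergence Rate).** *Let $\bar v=1$, let $f$ be continuous and positive at $1$, and let the predictor be hallucinatory with $\gamma\in(0,1]$. There is a policy that tells each bidder only whether she is admitted, and an SSM all-pay equilibrium, with $L=O(\log m/m^2)$.*

In comparison, $\Delta_m\sim1/(mf(1))$.

## 8 Closing Remarks

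In an all-pay auction, prescreening is valuable because of what admission tells bidders about their rivals. Used for that purpose, even an unreliable predictor can remove nearly all information rent without changing the rules of the auction.

Several questions remain. The threshold $I_0$ is not explicit and may be large. We do not rule out asymmetric equilibria, and the rules require commitment and knowledge of the prior. For smooth predictors and bounded values, we do not determine the exact share of rent that must remain. Corollary 2 also leaves open the case of bounded values with a bounded but discontinuous noise density.

# Appendix

## A Auxiliary Results

**Lemma A-1 (Tail Integrals).** *Under Assumption 1:*

1. *$\mu_m\ge m^{-\alpha-1}$ for large $m$, $\mu_m/Q(1/m)\to0$, and for all $t,t'>0$,*
$$\frac{Q(t/m)-Q(t'/m)}{\mu_m}\to\int_t^{t'}s^{\alpha-1}ds.$$
2. *Suppose $|g_m(r)|\le Cmr\,e^{-mr/C}$ and $\limsup_mg_m(t/m)\le g(t)$ for each $t>0$. Then*
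$$\limsup_m\frac1{\mu_m}\int_0^{\bar v}g_m(1-F(v))\,dv\le\int_0^\infty g(t)t^{\alpha-1}dt.$$
3. *$\Delta_m/\mu_m\to\Gamma(1+\alpha)$.*

*Proof.* Potter's bounds (Bingham et al., 1987, Theorem 1.5.6) give $r_0>0$ such that
$$\mu(tr)/\mu(r)\le2\max\{t^{\alpha+1/2},t^{\alpha-1/2}\}\qquad\text{whenever } r,tr\le r_0.$$
Taking $r=1/m$ and $tr=r_0$ gives the lower bound on $\mu_m$. Since $-Q'(r)=\mu(r)/r$, dominated convergence gives the limit of the quantile differences. Also $Q(1/m)\ge Q(1/m)-Q(T/m)$ and $\int_1^Ts^{\alpha-1}ds\to\infty$ as $T\to\infty$, so $\mu_m/Q(1/m)\to0$.

For part 2, values below $Q(r_0)$ contribute an exponentially small amount. On the remaining values, substitute $v=Q(t/m)$ and apply the reverse Fatou lemma, with Potter's bounds supplying the dominating function. Part 3 follows by applying part 2 to $\pm mr(1-r)^{m-1}$. ∎

**Lemma A-2 (Rent Profile).** *For all $\alpha\ge0$ and $\delta,\vartheta>0$, there are $N\ge1$, $\eta\in(0,\vartheta/N]$ and reals $w_0,\dots,w_N$ summing to one with the following properties. With $a_j=1+j\eta$ and $X^*(t)=\sum_jw_je^{-a_jt}$,*
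$$\inf_{t\ge0}\sum_jw_ja_je^{-j\eta t}>0\qquad\text{and}\qquad\int_0^\infty X^*(t)t^\alpha dt\le\delta.$$

*Proof.* The measure $(1+t^{\alpha+1})e^{-t}dt$ on $[0,\infty)$ has a finite exponential moment, so polynomials are dense in its $L^2$ space. Approximate the indicator of a short interval $[0,\zeta]$ by a polynomial, square it, and add a small positive constant. This gives a polynomial $R$, of some degree at most $N$, that is bounded below by a positive constant and satisfies
$$\int t^{\alpha+1}R(t)e^{-t}dt<\delta\int R(t)e^{-t}dt.$$

The function $(1-e^{-\eta t})/\eta$ lies in $[0,t]$ and tends to $t$ as $\eta\downarrow0$. By dominated convergence, for small $\eta$ the probability density
$$\nu(t)\propto e^{-t}R\big((1-e^{-\eta t})/\eta\big)$$
has $\int t^{\alpha+1}\nu(t)\,dt\le\delta$. Expand it as $\nu(t)=\sum_jw_ja_je^{-a_jt}$. Then $\sum_jw_j=\int\nu=1$, and $e^t\nu(t)$ is bounded away from zero. Finally, $X^*(t)=\int_t^\infty\nu$, so $\int X^*(t)t^\alpha dt=\int t^{\alpha+1}\nu(t)\,dt/(\alpha+1)\le\delta$. ∎

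## B Proofs

### B.1 Proofs for Sections 2 and 3

**Proof of Proposition 1.** Let $k\ge0$ be continuous and compactly supported, with $\int k\le1$. Then $\varphi(s)=\int_{-\infty}^sk$ is a test, with $\pi'(v)=\gamma\,\mathbb E[k(v+Z)]$. If $k$ vanishes above $b>0$, then
$$v\pi'(v)\le\gamma\|k\|_\infty(b+\mathbb E|Z|).\tag{B-1}$$

*Assumption 2.* Take $k$ positive on $(-b,b)$, with $b$ so large that $\pi'$ is positive at the median of $F$. Scale $k$ down so that (B-1) is at most one. The power is nondecreasing and nonconstant, so $c>0$. If $Z=\varsigma Z_0$, one $k$ serves for all small $\varsigma$, and $c$ converges to a positive limit as $\varsigma\downarrow0$.

*Bounded values.* Let $\int k=1$. The function $\pi'$ is continuous on $\mathbb R$ and vanishes at infinity, so we can translate $k$ to place its maximum at $\bar v$. This fixed test satisfies Definition 1 with $I=\gamma\bar v\max_x\mathbb E[k(x+Z)]$. As $k$ runs through an approximate identity, this maximum has lower limit at least $D$.

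*Unbounded values.* Let $v_m=Q(1/m)$. By Lemma A-1, we can choose $d_m=o(v_m)$ with $\max\{1,\mu_m\}=o(d_m)$. Given any $I>0$, let $k$ be the trapezoid of height
$$\frac{I}{\gamma(v_m+2d_m+\mathbb E|Z|)}$$
that is flat within $d_m$ of $v_m$ and vanishes beyond distance $2d_m$. Its integral tends to zero, and (B-1) gives $v\pi_m'(v)\le I$. At $v=Q(t/m)$ we have $v-v_m=o(d_m)$, so $v+Z$ lies in the flat part with probability tending to one. Hence $v\pi_m'(v)\to I$. ∎

**Proof of Lemma 1.** In every state, the marks are i.i.d. with success probability $1/(1+\delta)\ge1-\delta+\delta^2/2$. Hoeffding's inequality gives the bound on cancellation. The admitted set depends only on the marks and on independent randomization, so it is independent of the state. Given the state and all marks, the marked values are independent, and Bayes' rule gives each of them the density $\ell_j$. ∎

### B.2 Proofs for Section 4

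Let $U_i(v)\ge0$ be bidder $i$'s expected utility before she learns whether she is admitted. Define
$$L_i=\mathbb E[U_i(V_i)]+\mathbb E\big[(V_{(1)}-V_{(2)})\,\mathbf 1\{i\text{ has the highest value and does not win}\}\big].$$
In every mechanism, $L\ge\sum_iL_i$.

**Proof of Proposition 2.** The second-highest bid is at most $V_{(2)}$, which proves part 1.

For part 2, fix $y<v$ and consider the event that all $m-1$ rivals of $i$ have values below $y$. It has probability $F(y)^{m-1}$. On this event, if $i$ is admitted, bidding $y$ earns her $v-y$, and this bid never loses money elsewhere. If she is not admitted, then $V_{(1)}-V_{(2)}\ge v-y$. Thus type $v$ contributes at least $(v-y)F(y)^{m-1}$ to $L_i$, which proves the inequality.

Restricting to $V\in[Q(2/m),Q(1/m)]$ and $y=Q(3/m)$ gives
$$L\ge[Q(2/m)-Q(3/m)](1-3/m)^{m-1}.$$
Lemma A-1 completes the proof. With a bonus, the same argument uses the bid $M+y$. ∎

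### B.3 Proofs for Section 5

**Proof of Lemma 2.** Let $\Pi(v,y)=(M+v)H(y\mid v)-\sigma(y)$ be the payoff from bidding as type $y$. By the definition of $\sigma$, we have $\Pi(v,v)=\int_0^vX(u,u)\,du$. Therefore
$$\Pi(v,v)-\Pi(v,y)=\int_y^v[X(u,u)-X(u,y)]\,du\ge0.$$
Bids above the range of $\sigma$ are no better, so $\sigma$ is an equilibrium.

In any equilibrium of the stated kind, bids are pure and strictly increasing outside a null set, so type $v$ wins with probability $H(v\mid v)$. Equilibrium utility is a supremum of functions of $v$ with common local Lipschitz bounds. By the envelope theorem, its derivative is $X(v,v)$ almost everywhere. It also lies between $0$ and $(M+v)H(v\mid v)$, so it vanishes at $0$. Hence it equals $U$, which determines the bids. ∎

**Proof of Theorem 1.** Fix $\delta\in(0,1/4]$ and put $\lambda=1-\delta$. Apply Lemma A-2 with $\vartheta=c\delta/2$. Take a large $I$ below the sensitivity, with tests $\varphi_m$, and let $\tau=I^{-1/2}$.

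Throughout, $O(\tau)$ denotes a quantity bounded by $\tau$ times a constant that depends only on $(\alpha,c,\delta)$. The symbol $o(1)$ refers to $m\to\infty$.

*Step 1: The rule.* Let $\xi=\chi-\mathbb E[\chi(V)]$ and $\xi_0=\sup\xi\in[c,1]$. The function $y\mapsto\int_0^y\xi(Q(z))\,dz$ is concave, vanishes at $0$ and $1$, and is at least $c/2$ at $1/2$. Hence
$$\int_0^y\xi(Q(z))\,dz\ge c\min\{y,1-y\}.\tag{B-2}$$

For $j\ge1$, set $p_j=\tau$ and $\beta_j=j\eta/\xi_0$. Set
$$p_0=1-N\tau,\qquad\beta_0=-\frac1{p_0}\sum_{j\ge1}p_j\beta_j,\qquad\kappa_j=\frac{w_j-\mathbf 1\{j=0\}}{Ip_j}\quad(0\le j\le N).$$
Then $\sum_jp_j\beta_j=\sum_jp_j\kappa_j=0$, and $\beta_0$ and all $\kappa_j$ are $O(\tau)$. Define
$$\omega_j=1+\beta_j\big(\psi-\mathbb E[\psi(S)]\big)+\kappa_j\big(\varphi_m-\mathbb E[\varphi_m(S)]\big).$$
Since $\beta_j\le\delta/2$, we have $|\omega_j-1|\le\delta$ for small $\tau$. Lemma 1 therefore applies, with $\sum_jp_j\ell_j\equiv1$ and
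$$\ell_j(v)=1+j\eta\,\xi(v)/\xi_0+O(\tau).\tag{B-3}$$

Let $k_m(v)=v\pi_m'(v)/I\in[0,1]$. Differentiating the exact formula for $\ell_j$ and using $v\chi'(v)\le1$ gives
$$\theta_j(v):=\frac d{dv}\big[p_jv\ell_j(v)\big]=(1-k_m(v))\mathbf 1\{j=0\}+k_m(v)w_j+O(\tau).\tag{B-4}$$

*Step 2: Every symmetric equilibrium is nearly monotone.* Against a symmetric strategy, type $v$ earns $\sum_jp_jv\ell_j(v)W_j(b)-b$ from the bid $b$, where $W_j(b)$ is her winning probability in state $j$. Equilibrium bids have no atom. Otherwise all rivals would tie at the atom with positive probability, and a slightly higher bid would be profitable.

Because $\xi$ is nondecreasing, (B-3) gives a constant $C_1$, depending only on $(\alpha,c,\delta)$, such that $v'>e^{C_1\tau}v$ implies $v'\ell_j(v')>v\ell_j(v)$ for every $j$. If type $v$ weakly prefers $b$ to a lower bid $b'$, then $W_j(b)>W_j(b')$ for some $j$, so such a type $v'$ strictly prefers $b$. Thus $v'$ bids weakly more than $v$.

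For any atomless strategy, define the *rank* of a bid as the probability that it is exceeded by a bidder whose value is drawn from $F$. If $V\sim F$, the rank $Y$ of her own bid is uniform on $[0,1]$. The preceding paragraph shows that in equilibrium
$$|\log V-\log Q(Y)|\le C_1\tau\quad\text{almost surely}.\tag{B-5}$$
Every strictly increasing strategy also satisfies (B-5), since then $V=Q(Y)$.

*Step 3: Increasing differences against any strategy satisfying (B-5).* In state $j$, a rival's rank has density $g_j(y)=\mathbb E[\ell_j(V)\mid Y=y]\in[1/2,3/2]$. By (B-3), (B-5) and $v\chi'(v)\le1$,
$$g_j(y)=1+j\eta\,\xi(Q(y))/\xi_0+e_j(y),\qquad e_j=O(\tau),\qquad\int_0^1e_j=0.\tag{B-6}$$
A bid of rank $y$ wins with probability $G_j(y)^{n-1}$, where $G_j(y)=\int_y^1g_j$. Let
$$\rho_j(y)=\frac{g_j(y)\,G_j(y)^{n-2}}{g_0(y)\,G_0(y)^{n-2}}.$$

We claim that for any $\zeta>0$, if $\tau$ is small and $m$ is then large,
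$$|\rho_j(y)-a_je^{-j\eta ny}|\le\zeta\quad\text{for all $j$ and almost all $y$}.\tag{B-7}$$
This is trivial for $j=0$. For $j\ge1$, (B-2) and (B-6) give
$$G_0(y)-G_j(y)=\int_0^y(g_j-g_0)\ge(\eta c-O(\tau))\min\{y,1-y\}\ge\tfrac12\eta c\,y(1-y).$$
Since $G_0(y)\le2(1-y)$, it follows that $\rho_j(y)\le3e^{-\eta c(n-2)y/4}$. We can therefore choose $T$, independently of $\tau$ and $m$, so that both terms in (B-7) lie in $[0,\zeta]$ whenever $ny\ge T$.

On $[0,T/n]$, (B-6) gives $g_j=a_j+O(\tau)+o(1)$ uniformly. Hence $G_j(y)=1-y(a_j+O(\tau)+o(1))$ there, and (B-7) holds once $\tau$ is small relative to $T$ and $\zeta$. This proves the claim.

Combining (B-4) and (B-7),
$$\sum_j\theta_j(v)\rho_j(y)\ge1-k_m(v)+k_m(v)\sum_jw_ja_je^{-j\eta ny}-\zeta\sum_j|w_j|-O(\tau).$$
By Lemma A-2, the right-hand side is positive for all $v$ and $y$ when $\zeta$ and $\tau$ are small. The gross payoff is $\sum_jp_jv\ell_j(v)G_j(y)^{n-1}$, and its cross derivative in $(v,-y)$ is
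$$(n-1)\,g_0(y)\,G_0(y)^{n-2}\sum_j\theta_j(v)\rho_j(y)>0.$$

*Step 4: Existence and uniqueness.* Applied to strictly increasing strategies, Step 3 shows that $X(v,\cdot)$ is increasing. So $\sigma$ is an equilibrium by Lemma 2.

Now take any symmetric equilibrium. Steps 2 and 3 show that payoffs have strictly increasing differences in value and winning rank. A bid preferred to a lower bid must have a strictly better rank, so higher values bid weakly more. By Lemma 2, the equilibrium equals $\sigma$.

*Step 5: The loss.* Condition on the sale taking place, and write $r=1-F(v)$. Each admitted value has law $F$, so total bidder utility is $\int nr\,X(v,v)\,dv$, where
$$X(v,v)=\sum_j\theta_j(v)G_j(r)^{n-1}.$$
This is bounded in absolute value by a constant times $(1-r/2)^{n-1}$. At $r=t/m$ we have $k_m(v)\to1$, so (B-4) and (B-6) give
$$\limsup_mX(v,v)\le X^*(\lambda t)+O(\tau)(1+t)e^{-\lambda t/2}.$$
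By Lemmas A-1 and A-2, total utility divided by $\mu_m$ has upper limit at most $2^\alpha\delta+O(\tau)$.

The highest admitted value wins, and $\ell_j\ge\lambda$. Hence the welfare shortfall is at most
$$\int\big[(1-\lambda r)^n-(1-r)^m\big]\,dv.$$
The integrand lies between $0$ and $mr\,e^{-\lambda nr}$. At $r=t/m$ it tends to $e^{-\lambda^2t}-e^{-t}\le2\delta te^{-t/4}$. By Lemma A-1, the shortfall divided by $\mu_m$ has upper limit at most $2\delta\,4^{\alpha+1}\Gamma(1+\alpha)$.

Cancellation costs at most $e^{-\delta^4m/2}m\,\mathbb E[V]=o(\mu_m)$. Altogether,
$$\limsup_mL/\Delta_m\le C_\alpha\delta+O(\tau),$$
where $C_\alpha$ depends only on $\alpha$. Choosing $\delta$ and then $\tau$ small proves the theorem. The final statement follows by letting $\varepsilon$ decrease slowly with $m$. ∎

### B.4 Proofs for Section 6

**Proof of Corollary 1.** Let $K=\lfloor km\rfloor$ and $r=1-F(v)$. Second-price revenue with $K$ bidders, minus the first-best surplus with $m$ bidders, equals
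$$\int\big[(1-r)^m-(1-r)^K-Kr(1-r)^{K-1}\big]\,dv.$$
By Lemma A-1, this quantity divided by $\mu_m$ tends to $\int_0^\infty(e^{-t}-e^{-kt}-kte^{-kt})t^{\alpha-1}dt$. The limit is $\Gamma(\alpha)[1-(1+\alpha)k^{-\alpha}]$ for $\alpha>0$, and $\log k-1$ for $\alpha=0$. It has the sign of $k-k^*$. Theorem 1 and the bound $L\ge0$ now give both comparisons with the second-price auction.

For regular $F$, the second-price auction with $K$ bidders earns at least as much as the optimal auction with $K-1$ bidders (Bulow and Klemperer, 1996). This gives the remaining claim. ∎

**Proof of Theorem 2.** Let $q_i(v',s)$ and $t_i(v',s)$ be bidder $i$'s winning probability and expected payment when her signal is $s$ and she plays the strategy of type $v'$. By independence across bidders, neither depends on her true value. Put
$$q_i(v')=\int q_i(v',s)\,P_{v'}(ds),\qquad Y(s)=v'q_i(v',s)-t_i(v',s).$$
Then $U_i(v')=\int Y\,dP_{v'}$. Since type $v$ can imitate type $v'$,
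$$U_i(v)\ge(v-v')\int q_i(v',s)\,P_v(ds)+\int Y\,dP_v.\tag{B-8}$$

For $\delta\in(0,1)$, define
$$A'=[Q(\delta/2m),\,Q(\delta/4m)],\qquad A=[Q(\delta/8m),\,\bar v).$$
It suffices to find $\delta$ such that, for large $m$ and all $i$, $v'\in A'$ and $v\in A$,
$$q_i(v')\ge1-\delta\ \text{ and }\ U_i(v')\le\mu_m\quad\Longrightarrow\quad U_i(v)\ge\delta(v-v').\tag{B-9}$$

To see this, suppose first that some $v'\in A'$ satisfies the premise. Then
$$L_i\ge\frac{\delta^2}{8m}\big[Q(\delta/8m)-Q(\delta/4m)\big].$$
Otherwise, every $v'\in A'$ either has utility above $\mu_m$ or loses with probability above $\delta$. All rivals are below $Q(3\delta/4m)$ with probability at least $1-3\delta/4$. So a type of the second kind loses to such a field with probability at least $\delta/4$, and
$$L_i\ge\frac\delta{4m}\min\Big\{\mu_m,\ \frac\delta4\big[Q(\delta/2m)-Q(3\delta/4m)\big]\Big\}.$$
By Lemma A-1, both bounds are of order $\mu_m/m$. Summing over $i$ gives $L\ge c'\Delta_m$. We now verify (B-9) in each case.

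*Case 1.* Take $\delta=(1-\gamma)/4$. If $n\le m/2$, a bidder whose signal is hallucinated is excluded with probability at least $1/2$. Thus $q_i(v')<1-\delta$, and (B-9) holds vacuously.

If $n>m/2$, the own signals $v$ and $v'$ produce the same admitted set unless at least $n$ rival signals exceed $v'$. That event has probability at most $\binom{m-1}nm^{-n}\le1/n!$. Since bids are at most $\bar v$, (B-8) gives
$$U_i(v)\ge(1-\delta)(v-v')-2\bar v/n!.$$
The last term is $o(\mu_m)$, while $v-v'$ is at least of order $\mu_m$. This proves (B-9).

*Case 2.* Take $\delta=(1-\gamma)/2$. Ex post individual rationality gives $Y\ge0$. The laws $P_v$ and $P_{v'}$ share a component of mass $1-\gamma$, so
$$\int q_i(v',s)\,P_v(ds)\ge q_i(v')-\gamma\ge\delta.$$
Now (B-9) follows from (B-8).

*Case 3.* Here $|Y|\le\bar v$ and $\mu_m\to0$. Since $\dot P\ll P_{\bar v}$, we can choose $\delta\le1/4$ so that $|Y|\le\bar v$ and $\int|Y|\,dP_{\bar v}\le4\bar v\delta$ together imply $|\int Y\,d\dot P|\le1/4$.

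The negative part of $Y$ is at most $\bar v-v'+\bar v(1-q_i(v',s))$. Under the premise of (B-9), therefore,
$$\int|Y|\,dP_{v'}\le\mu_m+2(\bar v-v')+2\bar v\delta.$$
By continuity of $P_v$, it follows that $\int|Y|\,dP_{\bar v}\le4\bar v\delta$ for large $m$. Smoothness gives $P_v-P_{v'}=(v-v')(\dot P+o(1))$ in total variation, uniformly on $A\times A'$. Substituting into (B-8),
$$U_i(v)\ge(v-v')\big(1-\delta-1/4-o(1)\big)\ge\delta(v-v').\qquad∎$$

**Proof of Corollary 2.** Proposition 1 and Theorem 1 show that 1 implies 2. Since all-pay bids never exceed $\bar v$, 2 implies 3. If 1 fails, then $\bar v<\infty$ and the predictor is smooth, so 3 fails by case 3 of Theorem 2. ∎

### B.5 Proofs for Section 7

**Proof of Theorem 3.**

*Step 1: Attainable kernels.* Let $\mathcal A$ be the linear space of smooth functions $v\mapsto\int\omega\,dP_v$ with $\omega$ bounded. It contains the constants. Moreover,
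$$\int e^{\mathrm i\theta s}P_v(ds)=\gamma\,\mathbb E[e^{\mathrm i\theta Z}]\,e^{\mathrm i\theta v}+\text{constant},$$
and $\mathbb E[e^{\mathrm i\theta Z}]\ne0$ for small $\theta$. So $\mathcal A$ contains $\cos\theta v$ and $\sin\theta v$ for all small $\theta$. In particular, for each integer $d\ge0$ it contains $(\sin(\theta v)/\theta)^d$ when $\theta$ is small, and this function converges to $v^d$ in $C^1[0,\bar v]$.

Let $\mathcal K$ be the set of finite sums of products $a(v)b(z)$ with $a,b\in\mathcal A$. Since polynomials are dense in $C^1([0,\bar v]^2)$, so is $\mathcal K$. By independence, each symmetric $k\in\mathcal K$ equals $\mathbb E[\hat k(S_1,S_2)\mid V_1=v,V_2=z]$ for some bounded symmetric $\hat k$.

*Step 2: The kernel.* Fix $\delta\in(0,1)$, and define $\Lambda$ on $\mathbb R$ by $\Lambda(0)=0$ and
$$\Lambda'(v)=\frac{1-\delta}{1-F(v)+\delta}.$$
Mollify $\Lambda(\min\{v,z\})$, approximate the result in $C^1$ by an element of $\mathcal K$, and symmetrize. For any $\zeta\in(0,1)$, this yields a symmetric $k_1\in\mathcal K$ such that $-\zeta\le\partial_vk_1\le1/\delta$ and
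$$\big|\partial_vk_1(v,z)-\Lambda'(v)\mathbf 1\{z>v\}\big|\le\zeta\qquad\text{whenever }|z-v|\ge\zeta.$$

Let $\bar k(v)=\int k_1(v,z)\,dF(z)$ and
$$k(v,z)=k_1(v,z)-\bar k(v)-\bar k(z)+\int\bar k\,dF.$$
Then $k\in\mathcal K$ is symmetric and integrates to zero in each argument. Put $J=1+\partial_vk$ and $r=1-F(v)$. As $\zeta\downarrow0$, uniformly in $v$,
$$\bar k'(v)\to r\Lambda'(v)\le1-\delta,\qquad\int_0^vJ(v,z)\,dF(z)\to F(v)\big(1-r\Lambda'(v)\big).$$
Also $r(1-r\Lambda'(v))=\delta r(1+r)/(r+\delta)\le2\delta$. So for small $\zeta$,
$$J\ge\delta/2\qquad\text{and}\qquad r\int_0^vJ(v,z)\,dF(z)\le3\delta.\tag{B-10}$$

*Step 3: The rule.* Let $K(s)=\frac1{m-1}\sum_{i<j}\hat k(s_i,s_j)$ and $C=\sup|K|$. For $M>C$, admit everyone with probability $(1+K(S)/M)/(1+C/M)$, and otherwise cancel the sale. Cancellation has probability $O(1/M)$. Given admission, the values have density
$$g(v_1,\dots,v_m)=1+\frac1{M(m-1)}\sum_{i<j}k(v_i,v_j)$$
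relative to the product of the priors, and each marginal is $F$. By (B-10), for large $M$,
$$\frac\partial{\partial v_1}\big[(M+v_1)g\big]=\frac1{m-1}\sum_{j\ge2}J(v_1,v_j)+O(1/M)>0.\tag{B-11}$$

*Step 4: Equilibrium and loss.* By (B-11), $X(v,\cdot)$ is increasing, so $\sigma$ is an equilibrium. Against any rival strategies, (B-11) also makes the gain from a bid increase that wins more often strictly increasing in the bidder's value. Hence every equilibrium is monotone. Symmetric equilibria have no atoms, as in the proof of Theorem 1, so Lemma 2 gives uniqueness.

Integrating (B-11) over $[0,v]^{m-1}$ gives
$$X(v,v)=F(v)^{m-2}\int_0^vJ(v,z)\,dF(z)+O(1/M).$$
By (B-10), total bidder utility is at most $3m\bar v\delta+O(1/M)$. The highest value wins unless the sale is canceled, so the welfare shortfall is $O(1/M)$. Choosing $\delta$ small and then $M$ large completes the proof. ∎

**Proof of Proposition 3.** Let $\epsilon=C\log m/(\gamma m)$ for a large constant $C$. With probability $1-\epsilon$, admit everyone. Otherwise, admit each bidder $i$ independently with probability
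$$\bar a+\frac{a(S_i)-\bar a}\gamma,\qquad\bar a=\mathbb E[a(V)],$$
where the function $a:[0,1]\to[1/2-\gamma/4,\,1/2]$ is chosen below. This probability lies in $[0,1]$, and its expectation given $V_i=v$ is $a(v)$.

An admitted bidder assigns probability $p(v)=\epsilon a(v)/(1-\epsilon+\epsilon a(v))$ to the second state. Choosing $a$ is equivalent to choosing $p$ in an interval $[p_-,p_+]$, where $p_+\le\epsilon$ and $p_+-p_-\ge\epsilon\gamma/8$ for large $m$. The winning probabilities in the two states are
$$W_0(y)=F(y)^{m-1},\qquad W_1(y)=\Big(F(y)+\int_y^1(1-a)\,dF\Big)^{m-1}.$$
Thus
$$X(v,y)=W_0(y)+(vp)'(v)\,[W_1(y)-W_0(y)].$$
The function $K=W_0/(W_1-W_0)$ is increasing. Since $a\le1/2$, it satisfies $K(y)\le2/[(m-1)(1-F(y))]$.

Let $v_0=1-\gamma/32$ and $v_1=Q(m^{-2})$. Set $p=p_-$ on $[v_1,1]$. Solve $(vp)'=-K(v)$ downward from $v_1$ to $v_0$, and keep $p$ constant below $v_0$. This is a locally Lipschitz system in $p(v)$ and $\int_v^1(1-a)\,dF$. As long as $p\in[p_-,p_+]$,
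$$0\le p(v)-p_-=\frac1v\Big[p_-(v_1-v)+\int_v^{v_1}K\Big]\le\frac{\epsilon\gamma}{16}+\frac{C'\log m}m,$$
where $C'$ depends only on $F$. For $C>16C'$, the right-hand side is below $\epsilon\gamma/8$. So the solution exists on all of $[v_0,v_1]$ and stays in the required interval.

For $v\in(v_0,v_1)$, we have $X(v,y)=W_0(y)[1-K(v)/K(y)]$, which has the sign of $y-v$. For other $v$, we have $X(v,y)=(1-p)W_0(y)+pW_1(y)$, which increases in $y$. Lemma 2 therefore gives an SSM equilibrium with
$$0\le U(v)\le W_1(v_0)+\max\{v-v_1,0\}.$$
Since $a\ge1/4$, the term $W_1(v_0)$ is exponentially small, and total bidder utility is $O(m^{-3})$. Welfare is lost only in the second state, and the expected shortfall is at most
$$\epsilon\int_0^1\Big(1-\frac{1-F(v)}4\Big)^mdv=O(\epsilon/m).$$
Hence $L=O(\log m/m^2)$. ∎
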